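\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{nota}[teo]{Remark}

\title{Slopes of hypergeometric $\D$-modules,\\ one Euler operator at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of M.-C. Fern\'andez-Fern\'andez: for every full rank integer matrix $A$ and every parameter $\beta$, the slopes of $\M_A(\beta)$ at any point of a coordinate hyperplane are the jumps of the umbrella of $A$. We impose the Euler equations one at a time, and a count of lengths shows that each of them cuts the $s$-characteristic variety exactly by its symbol. The slopes are then read off from the resulting variety.
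\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the computation of the slopes of hypergeometric $\D$-modules. We begin with the notions involved.

A holonomic $\D$-module has two kinds of slopes along a smooth hypersurface. The \emph{analytic slopes} of Z. Mebkhout \cite{Meb} are the orders $s>1$ at which its complex of Gevrey solutions changes. The \emph{algebraic slopes} of Y. Laurent \cite{Lau} are the values of $s$ at which its $s$-characteristic variety fails to be conic. The Comparison Theorem \cite{LM} says that the two kinds agree.

Let $X=\C^n$, let $\D$ be its sheaf of holomorphic differential operators and let $D=\C[x]\langle\partial\rangle$ be the Weyl algebra. Fix a matrix $A=(a_{ij})\in\Z^{d\times n}$ of rank $d\geq1$, with columns $a_1,\ldots,a_n$, and a vector $\beta\in\C^d$. The toric ideal $I_A\subseteq\C[\partial]$ is generated by the operators
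$$\Box_u=\partial^{u_+}-\partial^{u_-},\qquad u\in\Z^n,\ Au=0,$$
where $u_+$ and $u_-$ are the positive and negative parts of $u$. Together with the Euler operators
$$E_i-\beta_i=\sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i,\qquad i=1,\ldots,d,$$
it generates a left ideal $H_A(\beta)\subseteq D$. The hypergeometric module of \cite{GGZ,GKZ} is $\M_A(\beta)=\D/\D H_A(\beta)$.

M. Schulze and U. Walther \cite{SW} showed that its algebraic slopes along coordinate subspaces, at the origin, are the jumps of a polyhedral complex called the umbrella. They assume that $\Z A=\Z^d$ and that $A$ is pointed, meaning that some linear form is positive on all the columns. Fern\'andez-Fern\'andez \cite[Section 5]{FF} proved the description along a coordinate hyperplane for every $A$ and at every point. This is Theorem \ref{main} below. She produces the slopes from Gevrey series, selected by an analysis of negative supports, and uses the perversity and constructibility of the irregularity complex. She excludes other slopes by Gr\"obner degeneration and the equidimensionality of characteristic varieties. Her paper also estimates the dimensions of spaces of Gevrey solutions, a question that we do not treat.

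Here one computation both produces and excludes the slopes. In Section \ref{sec-general} we fix the definitions and prove the key Lemma \ref{cut}, which describes the effect of one additional equation on a characteristic variety.

In Section \ref{sec-char} we apply this lemma $d$ times and obtain the $s$-characteristic variety of $\M_A(\beta)$. All matrices and all parameters are treated alike.

In Section \ref{sec-slopes} we deduce Theorem \ref{main}. The computation of the algebraic slopes needs only linear inequalities and the dimension theory of commutative rings. The Comparison Theorem then identifies them with the analytic slopes.

In \cite{FF} only one implication of the Comparison Theorem is invoked. Section \ref{sec-Gevrey}, which is a complement to the proof, shows that the other implication can be avoided here too.

Several ideas come from earlier work. Schulze and Walther \cite[Section 4]{SW} already find the components of the characteristic variety through the positivity of an Euler characteristic. They use the whole Euler--Koszul complex, and then need an induction on toric modules to return to $\M_A(\beta)$. Taking one operator at a time removes that induction, and with it the need for $A$ to be pointed. The comparison of filtered kernels and cokernels in Lemma \ref{cut} is a known device: see \cite{Laum}, \cite[Proposition 2.7]{Wu} and especially S. Tan \cite[Section 3]{Tan}, who applies it to the semicontinuity of multiplicities in $\beta$. The recent papers \cite{Tan} and \cite{Hsiao} assume that $A$ is pointed and rely on \cite{SW} for the characteristic variety.

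\section{Slopes and characteristic varieties of $\D$-modules}\label{sec-general}

After renumbering the variables, the hyperplane is $Y=\{x_n=0\}$, with coordinates $x'=(x_1,\ldots,x_{n-1})$. In this section $J\subseteq D$ is a left ideal and $\M=\D/\D J$.

For $s\geq1$, let $\cO_{X|Y}(s)$ be the sheaf on $Y$ of formal series $\sum_m g_m(x')x_n^m$ such that $\sum_m g_m(x')x_n^m/m!^{s-1}$ converges. Put
$$\Irr_Y^{(s)}(\M)=\R\cH om_{\D}\bigl(\M,\cO_{X|Y}(s)/\cO_{X|Y}(1)\bigr).$$

\begin{defi}\label{def-analytic}
A number $s>1$ is an analytic slope of $\M$ along $Y$ at $p\in Y$ if $p$ is in the closure of the set of $q\in Y$ such that $\Irr_Y^{(r)}(\M)_q\neq\Irr_Y^{(s)}(\M)_q$ for all $r<s$.
\end{defi}

We attach to $s\geq1$ the vector $\mathbf{s}=(s_1,\ldots,s_n)=(1,\ldots,1,s)$, and we filter $D$ by giving $\partial_j$ the weight $s_j$ and $x_j$ the weight $1-s_j$. The graded ring is $\C[x,\xi]$. We write $\ini_s(Q)$ for the symbol of an operator $Q$ and $\ini_s(J)$ for the ideal generated by the symbols of the elements of $J$. The zero set of this ideal is the \emph{$s$-characteristic variety} $\Ch^s(J)\subseteq\C^{2n}$. Since $\cO_{X,p}$ is flat over $\C[x]$, holomorphic coefficients give the same variety, which is Laurent's microcharacteristic variety of $\M$ along $Y$ (see also \cite{ACG}). It maps to $Y$ by $(x,\xi)\mapsto x'$.

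\begin{defi}\label{def-algebraic}
A subset of $\C^{2n}$ is conic if it is stable under $(x,\xi)\mapsto(x,c\xi)$ for all $c\in\C^*$. A number $s>1$ is an algebraic slope of $\M$ along $Y$ at $p\in Y$ if there is no neighborhood of $p$ in $Y$ over which $\Ch^s(J)$ is conic.
\end{defi}

\begin{teo}[Comparison Theorem {\cite[Section 2.4]{LM}}, with \cite{Lau}]\label{comparison}
If $\M$ is holonomic, its analytic slopes and its algebraic slopes along $Y$ at a point $p\in Y$ form the same finite set of rational numbers.
\end{teo}

\begin{lema}\label{cut}
Let $s\geq1$ be rational and let $Q\in D$ satisfy $JQ\subseteq J$. If $f=\ini_s(Q)$ does not vanish identically on any irreducible component of $\Ch^s(J)$, then
$$\Ch^s(J+DQ)=\Ch^s(J)\cap\{f=0\}.$$
\end{lema}

\begin{proof}
Rescale the weights to be integers, and let $e$ be the weight of $Q$. Give $N=D/J$ the quotient filtration $(N_k)_{k\in\Z}$, so that $G=\gr N$ is the ring $\C[x,\xi]/\ini_s(J)$. The map $u\mapsto uQ$ is a $D$-linear endomorphism of $N$, and it induces multiplication by $f$ on $G$. We have
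$$\C[x,\xi]/\ini_s(J+DQ)=G/B,\qquad\text{where } B=\gr(NQ)\supseteq fG.$$
Let $\mathfrak p$ be a prime of $G$ minimal over $fG$, and let $\ell$ denote length after localization at $\mathfrak p$. We have to prove that $\ell(G/B)>0$. This follows from the two inequalities
\begin{equation}\label{lengths}
\ell(B/fG)\ \leq\ \ell(0:_Gf)\ <\ \ell(G/fG).
\end{equation}

For the first one, put $U_{k,i}=\{u\in N_k: uQ\in N_{k+e-i}\}$ for $i\geq0$. As $k$ varies, the images of $U_{k,i}$ in $G_k$ span an ideal $K_i$ of $G$, and the images of $U_{k,i}Q$ in $G_{k+e-i}$ span an ideal $B_i$. By construction,
$$(0:_Gf)=K_1\supseteq K_2\supseteq\cdots,\qquad fG=B_0\subseteq B_1\subseteq\cdots,\qquad \bigcup_iB_i=B.$$
For $i\geq1$ we have $U_{k,i}\cap N_{k-1}=U_{k-1,i-1}$. Hence $u\mapsto uQ$ induces a well defined $G$-linear surjection $K_i\to B_i/B_{i-1}$, and it vanishes on $K_{i+1}$. So $\ell(B_i/B_{i-1})\leq\ell(K_i/K_{i+1})$, and we sum over $i\geq1$.

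For the second one, let $R=G_{\mathfrak p}$ and let $T=(0:_Rf^m)$, with $m$ so large that $f$ acts injectively on $\overline R=R/T$. By the minimality of $\mathfrak p$ the ring $R/f^mR$ is Artinian, so $T$ and $R/fR$ have finite length. The kernel and the cokernel of $f$ on $T$ therefore have the same length, and
$$\ell(R/fR)=\ell(T/fT)+\ell(\overline R/f\overline R)=\ell(0:_Rf)+\ell(\overline R/f\overline R).$$
By hypothesis $f$ lies in no minimal prime of $G$, so it is not nilpotent in $R$ and $\overline R\neq0$. As $f\in\mathfrak p$, the last term is positive. This proves (\ref{lengths}).
\end{proof}

\section{The $s$-characteristic variety of $\M_A(\beta)$}\label{sec-char}

\begin{defi}[\cite{SW}]
The umbrella $\Phi_A^s$ is the collection of the sets $\tau\subseteq\{1,\ldots,n\}$, called faces, for which there is a linear form $h$ on $\R^d$ with
\begin{equation}\label{face}
h(a_j)=s_j\quad(j\in\tau),\qquad h(a_j)<s_j\quad(j\notin\tau).
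\end{equation}
\end{defi}

These are the index sets of the faces of $\operatorname{conv}(0,a_1/s_1,\ldots,a_n/s_n)$ that miss the origin, including the empty face. Let $A_\tau$ be the submatrix of the columns indexed by $\tau$. A \emph{facet} is a face with $\rank A_\tau=d$. Every face lies in a facet. Indeed, while $\rank A_\tau<d$, we can move $h$ in the direction of a nonzero form vanishing on $A_\tau$ until one more inequality in (\ref{face}) becomes an equality.

Let $O_\tau\subseteq\C^n$ be the set of the points
\begin{equation}\label{orbit}
\xi_j=t^{a_j}\quad(j\in\tau),\qquad \xi_j=0\quad(j\notin\tau),\qquad\text{with } t\in(\C^*)^d.
\end{equation}
It is a torus orbit of dimension $\rank A_\tau$, and its points have support $\tau$. Let $Z_s\subseteq\C^n$ be the zero set of $\ini_s(I_A)\subseteq\C[\xi]$. The next lemma is known (\cite[Section 2]{SW}, \cite[Section 5]{FF}). We prove it by linear programming duality, as is done for generic weights in \cite[Chapter 8]{Sturm}.

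\begin{lema}\label{toric}
For rational $s\geq1$ we have $Z_s=\bigcup_{\tau\in\Phi_A^s}O_\tau$, and every irreducible component of $Z_s$ has dimension $d$.
\end{lema}

\begin{proof}
Take $\tau$ and $h$ as in (\ref{face}), and $\xi$ and $t$ as in (\ref{orbit}). A polynomial $g\in I_A$ of weight $e$ vanishes at $(t^{a_j}z^{h(a_j)})_j$ for all real $z>0$. Dividing by $z^e$ and letting $z\to\infty$ gives $\ini_s(g)(\xi)=0$. Thus $O_\tau\subseteq Z_s$. If $h'$ defines a facet $\tau'\supseteq\tau$, then $\xi$ is the limit of the points of $O_{\tau'}$ with coordinates $t^{a_j}z^{(h-h')(a_j)}$, $j\in\tau'$. So every $O_\tau$ lies in the closure of one of dimension $d$.

Conversely, let $\xi\in Z_s$ have support $\tau$. Consider $u\in\Z^n$ with $Au=0$ and $u_j\geq0$ for all $j\notin\tau$. Then $\xi^{u_-}\neq0$, while the symbol of $\Box_u$ vanishes at $\xi$. Hence $\mathbf{s}\cdot u\geq0$. In case of equality we get $\xi^{u_+}=\xi^{u_-}\neq0$, so $u$ is supported in $\tau$. By Motzkin's transposition theorem \cite[Corollary 7.1k]{Sch}, the rational system (\ref{face}) is solvable precisely when every such $u$ has $\mathbf{s}\cdot u\geq0$, with equality only if $u$ is supported in $\tau$. Therefore $\tau\in\Phi_A^s$.

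Finally, if $Au=0$ and $u\in\Z^n$ is supported in $\tau$, then $\mathbf{s}\cdot u=h(Au)=0$ and so $\xi^{u_+}=\xi^{u_-}$. Thus $a_j\mapsto\xi_j$, $j\in\tau$, defines a homomorphism $\Z A_\tau\to\C^*$. It extends to $\Z^d$ because $\C^*$ is divisible, which means that $\xi\in O_\tau$.
\end{proof}

The dimension count in the next proof is the one used to prove holonomicity in \cite{Ado,SW,BGM}. Lemma \ref{cut} turns the upper bound given by the symbols of the generators into an equality.

\begin{prop}\label{char}
For every $\beta\in\C^d$ and every rational $s\geq1$,
$$\Ch^s(H_A(\beta))=\Bigl\{(x,\xi):\ \xi\in Z_s,\ \sum_{j=1}^nx_j\xi_ja_j=0\Bigr\},$$
and this variety has dimension $n$. In particular, taking $s=1$, the module $\M_A(\beta)$ is holonomic.
\end{prop}

\begin{proof}
The symbol of $E_i-\beta_i$ is $f_i=\sum_ja_{ij}x_j\xi_j$. For $0\leq i\leq d$ put
$$J_i=DI_A+\sum_{k\leq i}D(E_k-\beta_k),\qquad W_i=(\C^n\times Z_s)\cap\{f_1=\cdots=f_i=0\}.$$
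The fiber of $W_d$ over a point of $O_\tau\subseteq Z_s$ is a vector space of dimension $n-\rank A_\tau$. Hence $\dim W_d=n$ by Lemma \ref{toric}.

Let $1\leq i\leq d$ and let $C$ be a component of $W_{i-1}$. We claim that $f_i$ does not vanish identically on $C$. Lemma \ref{toric} and Krull's principal ideal theorem give $\dim C\geq n+d-i+1$. Moreover $C$ is closed and stable under scaling $x$, so it contains a point with $x=0$, and this point lies in $W_d$. If $f_i$ vanished on $C$, the nonempty set $C\cap W_d$ would be defined in $C$ by $d-i$ equations. It would then have dimension at least $n+1$, which is impossible.

We now show by induction that $\Ch^s(J_i)=W_i$. This holds for $i=0$ because $DI_A=\bigoplus_\alpha x^\alpha I_A$. The Euler operators commute with each other, and $\Box_uE_i=(E_i+(Au_+)_i)\Box_u$. So $J_{i-1}(E_i-\beta_i)\subseteq J_{i-1}$, and by the claim Lemma \ref{cut} gives the step from $i-1$ to $i$.
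\end{proof}

\begin{nota}
The same proofs work for any positive rational weights $s_1,\ldots,s_n$. For such weights they give the description of the characteristic variety in \cite[Corollary 4.17]{SW} for every full rank matrix $A$.
\end{nota}

\section{Slopes of $\M_A(\beta)$ at the points of a coordinate hyperplane}\label{sec-slopes}

If $A_\sigma$ is an invertible $d\times d$ submatrix of $A$, let $h_\sigma$ be the linear form equal to $1$ on its columns. Thus $h_\sigma(y)$ is the sum of the coordinates of $A_\sigma^{-1}y$. Following \cite{FF}, let $\Omega_Y^{(s)}$ be the set of such $\sigma\subseteq\{1,\ldots,n-1\}$ that satisfy
$$h_\sigma(a_j)\leq1\quad(j<n),\qquad h_\sigma(a_n)=s.$$
We say that the umbrella \emph{jumps} at $s$ if $r\mapsto\Phi_A^r$ is not constant near $s$. A face $\tau$ is \emph{critical} if $n\in\tau$ and $a_n$ is a linear combination of the other columns of $A_\tau$. For pointed matrices, critical faces appear in \cite[Section 5.2]{Hsiao}.

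\begin{lema}\label{critical}
For $s>1$ the following conditions are equivalent:
\begin{enumerate}
\item[a)] The umbrella jumps at $s$.
\item[b)] $\Phi_A^s$ has a critical face.
\item[c)] $\Omega_Y^{(s)}\neq\emptyset$.
\end{enumerate}
\end{lema}

\begin{proof}
a) $\Rightarrow$ b). For $\eta\subseteq\{1,\ldots,n-1\}$, let $P_\eta$ be the set of forms $h$ with $h(a_j)=1$ for $j\in\eta$ and $h(a_j)<1$ for the other $j<n$. The nonempty $P_\eta$ are the relatively open faces of a polyhedron. The values of $h(a_n)$ on $P_\eta$ form an interval. We have $\eta\in\Phi_A^r$ exactly when this interval contains a number less than $r$, and $\eta\cup\{n\}\in\Phi_A^r$ exactly when it contains $r$. So a jump $s$ is an endpoint of one of these intervals.

A finite infimum or supremum of a linear function on the polyhedron $\overline{P_\eta}$ is attained along a face. Hence $h(a_n)=s$ on the whole of some nonempty $P_\rho$. Since $P_\rho$ is open in the affine space $\{h: h(a_j)=1,\ j\in\rho\}$, every form vanishing on $A_\rho$ vanishes at $a_n$. Thus $\rho\cup\{n\}$ is a critical face of $\Phi_A^s$.

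b) $\Rightarrow$ c). Take a facet $\tau$ containing a critical face. The columns indexed by $\tau\setminus\{n\}$ still span $\R^d$, and any basis among them gives an element of $\Omega_Y^{(s)}$.

c) $\Rightarrow$ a). For $\sigma\in\Omega_Y^{(s)}$, the form $h_\sigma$ defines a face of $\Phi_A^s$ containing $\sigma\cup\{n\}$. No other form equals $1$ on $A_\sigma$, so this face belongs to $\Phi_A^r$ only for $r=s$.
\end{proof}

\begin{teo}[Fern\'andez-Fern\'andez \cite{FF}]\label{main}
Let $A\in\Z^{d\times n}$ have rank $d$, and let $\beta\in\C^d$, $p\in Y$ and $s>1$. These four conditions are equivalent:
\begin{enumerate}
\item[1)] The umbrella $\Phi_A^r$ jumps at $r=s$.
\item[2)] $\Omega_Y^{(s)}\neq\emptyset$.
\item[3)] $\M_A(\beta)$ has the analytic slope $s$ along $Y$ at $p$.
\item[4)] $\M_A(\beta)$ has the algebraic slope $s$ along $Y$ at $p$.
\end{enumerate}
\end{teo}

\begin{proof}
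Lemma \ref{critical} gives 1) $\Leftrightarrow$ 2), and Theorem \ref{comparison} gives 3) $\Leftrightarrow$ 4). Both 2) and 4) force $s$ to be rational, so we assume that it is.

4) $\Rightarrow$ 2). If 2) fails, then no face $\tau\in\Phi_A^s$ is critical. So for each face there is a linear form $h=(h_1,\ldots,h_d)$ with $h(a_j)=1$ for all $j\in\tau$: start from (\ref{face}) and, if $n\in\tau$, change the value at $a_n$, which is independent of the other columns of $A_\tau$. Replacing $t_i$ by $t_i\exp(zh_i)$ in (\ref{orbit}), with $z\in\C$, multiplies $\xi$ by $\exp(z)$. Hence $Z_s$ is a cone, and $\Ch^s(H_A(\beta))$ is conic by Proposition \ref{char}.

2) $\Rightarrow$ 4). It suffices to show that the fiber of $\Ch^s(H_A(\beta))$ over $x'$ is not conic for a dense set of points $x'\in Y$. Take $\sigma\in\Omega_Y^{(s)}$ and put $\eta=\{j<n:h_\sigma(a_j)=1\}$. Then $\eta$ is a facet of $\Phi_A^{s+1}$ and, as in the previous paragraph, $\overline{O_\eta}\subseteq Z_{s+1}$ is a cone. Its dimension is $d$. Write
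$$\mu(x',\xi)=\sum_{j<n}x_j\xi_ja_j,\qquad \Sigma=\{(x',\xi)\in Y\times(\overline{O_\eta}\setminus\{0\}):\ \mu(x',\xi)=0\}.$$
A point of $\Sigma$, together with any value of $x_n$, lies in $\Ch^{s+1}(H_A(\beta))$. Hence $\dim\Sigma\leq n-1$. The nonempty fibers of $\Sigma\to Y$ are stable under scaling $\xi$, so they have positive dimension. The image of $\Sigma$ is therefore contained in a proper algebraic subset of $Y$. Fix $x'$ outside this subset.

The condition $\mu(x',\xi)\in\C a_n$ consists of $d-1$ homogeneous linear equations in $\xi$, so it has a nonzero solution $\xi\in\overline{O_\eta}$. By the choice of $x'$, we have $\mu(x',\xi)=\lambda a_n$ with $\lambda\neq0$. By Lemma \ref{toric}, $\xi\in O_\rho$ for a face $\rho\subseteq\eta$ of $\Phi_A^{s+1}$, say $\xi_j=t^{a_j}$ for $j\in\rho$. Since $\lambda\neq0$, the column $a_n$ lies in the span of $A_\rho$, and applying $h_\sigma$ to a relation gives
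$$a_n=\sum_{j\in\rho}c_ja_j,\qquad c_j\in\Q,\qquad \sum_{j\in\rho}c_j=s.$$
A form defining $\rho$ in $\Phi_A^{s+1}$ thus takes the value $s$ at $a_n$. Hence $\tau=\rho\cup\{n\}$ belongs to $\Phi_A^s$.

Let $\tilde\xi\in O_\tau$ be obtained from $\xi$ by setting $\tilde\xi_n=t^{a_n}$, and let $x=(x',-\lambda t^{-a_n})$. By Proposition \ref{char}, $(x,\tilde\xi)\in\Ch^s(H_A(\beta))$. Every point $\zeta\in O_\tau$ satisfies $|\zeta_n|=\prod_{j\in\rho}|\zeta_j|^{c_j}$. The point $2\tilde\xi$ has support $\tau$ and violates this equation, because $2\neq2^s$. So $2\tilde\xi\notin Z_s$, and the fiber over $x'$ is not conic.
\end{proof}

\begin{ejem}
The facets alone do not detect the slope at every point. For
$$A=\begin{pmatrix}1&0&2\\0&1&0\end{pmatrix}$$
the only slope along $x_3=0$ is $2$, and the only facet of $\Phi_A^2$ is $\{1,2,3\}$. Since $f_2=x_2\xi_2$, the part of the characteristic variety with $\xi\in O_{\{1,2,3\}}$ lies in $x_2=0$. At the other points of $Y$ the slope comes from the face $\{1,3\}$.
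\end{ejem}

\section{A Gevrey series attached to a slope}\label{sec-Gevrey}

The proof of Theorem \ref{main} is complete. We add a direct proof of 2) $\Rightarrow$ 3). If it replaces the proof of 2) $\Rightarrow$ 4), then the comparison of slopes is needed only for 3) $\Rightarrow$ 4), as in \cite{FF}.

From \cite{FF} we take the idea of solving the system modulo series of lower Gevrey order and then applying Mebkhout's theorem \cite[Theorem 6.3.3]{Meb}: for holonomic $\M$, the complexes $\Irr_Y^{(r)}(\M)$ are perverse sheaves on $Y$ and form an increasing filtration in that category. Here a local system in degree $0$ counts as perverse. In place of the analysis of negative supports, we expand one $\Gamma$-series of \cite{GKZ} in the parameter, as in the method of Frobenius (compare \cite[Section 3.5]{SST}).

\begin{prop}
If $\Omega_Y^{(s)}\neq\emptyset$ and $s>1$, then $s$ is an analytic slope of $\M_A(\beta)$ at every point of $Y$.
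\end{prop}

\begin{proof}
Take $\sigma\in\Omega_Y^{(s)}$. We work at the point $q\in Y$ with $q_j=1$ for $j\in\sigma$ and $q_j=0$ otherwise. The letter $C$ denotes various positive constants. For $\gamma\in\C^d$ put
$$\varphi_\gamma=\sum_v\frac{x^v}{\Gamma(v_1+1)\cdots\Gamma(v_n+1)},$$
summed over the $v\in\C^n$ with $Av=\gamma$ and $v_j\in\N$ for $j\notin\sigma$. Term by term, $\partial_j\varphi_\gamma=\varphi_{\gamma-a_j}$ and $E_i\varphi_\gamma=\gamma_i\varphi_\gamma$. In particular $I_A$ annihilates $\varphi_\gamma$. We take $\gamma=\beta+\epsilon b$, where $b=\sum_{j\in\sigma}a_j$ and $|\epsilon|\leq1$.

Let $\nu=1+\sum_{j\notin\sigma}v_j$. Each $v_j$ is $O(\nu)$ and has bounded imaginary part, so Stirling's formula and the reflection formula give $|1/\Gamma(v_j+1)|\leq C^\nu\nu^{-\operatorname{Re}v_j}$. Applying $h_\sigma$ to $Av=\gamma$ gives
$$-\sum_{j=1}^n\operatorname{Re}v_j=\sum_{j\notin\sigma}(h_\sigma(a_j)-1)v_j+O(1)\leq(s-1)v_n+O(1).$$
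Since $\nu^{v_n}\leq\exp(\nu)\,v_n!$, the coefficient of $x^v$ has modulus at most $C^\nu v_n!^{s-1}$, uniformly in $\epsilon$. Therefore $\varphi_{\beta+\epsilon b}=\sum_{k\geq0}\epsilon^k\psi_k$ with $\psi_k\in\cO_{X|Y}(s)_q$. Setting $\psi_{-1}=0$, we have
\begin{equation}\label{chain}
I_A\psi_k=0,\qquad(E_i-\beta_i)\psi_k=b_i\psi_{k-1}.
\end{equation}

Put $c=A_\sigma^{-1}a_n$ and $w=A_\sigma^{-1}\beta$. The coefficient of $x_n^m$ in $\varphi_{\beta+\epsilon b}$ takes at $q$ the value
$$\frac1{m!}\prod_{j\in\sigma}\frac1{\Gamma(w_j-c_jm+1+\epsilon)}.$$
Let $m$ run over the large multiples of $|\det A_\sigma|$. The $j$-th factor has order $0$ or $1$ at $\epsilon=0$, independently of $m$. By the same two formulas, its first nonzero Taylor coefficient has modulus at least $C^{-m}m!^{c_j}$. Since $\sum_jc_j=s$, some $\psi_k$ lies in no $\cO_{X|Y}(r)_q$ with $r<s$. Take the least such $k$. By (\ref{chain}), for all $r<s$ close to $s$ the class of $\psi_k$ is a nonzero element of $\cH^0(\mathcal F_r)_q$, where
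$$\mathcal F_r=\R\cH om_\D\bigl(\M_A(\beta),\cO_{X|Y}(s)/\cO_{X|Y}(r)\bigr).$$

By Mebkhout's theorem, $\mathcal F_r$ is the perverse quotient of $\Irr_Y^{(s)}(\M_A(\beta))$ by $\Irr_Y^{(r)}(\M_A(\beta))$. Outside a proper analytic subset of $Y$, whose complement is connected, these three complexes are local systems. A perverse sheaf supported in a proper analytic subset has $\cH^0=0$, so the local system given by $\mathcal F_r$ is not zero. Hence
$$\cH^0(\Irr_Y^{(r)}(\M_A(\beta)))_y\subsetneq\cH^0(\Irr_Y^{(s)}(\M_A(\beta)))_y$$
for $y$ in a dense open subset of $Y$. The left side increases with $r$. Baire's theorem, applied to a sequence of values of $r$ tending to $s$, gives a dense set of points $y$ where the inclusion is strict for all $r<s$. By Definition \ref{def-analytic}, $s$ is an analytic slope at every point of $Y$.
\end{proof}

\end{document}
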